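\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\smallskip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[2D Navier--Stokes free boundaries and the Dini condition]
{Global regularity of 2D Navier--Stokes free boundaries with viscosity
contrast: the Dini condition is sharp}
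\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two incompressible viscous fluids in the plane, with small viscosity
contrast and large initial velocity. Gancedo and Garc\'ia-Ju\'arez proved global
regularity for $C^{1+\gamma}$ interfaces. We find the exact range of moduli of
continuity for such a result: solutions with Lipschitz velocity exist for all
$C^{1,\omega}$ interfaces if and only if $\omega$ satisfies the Dini condition.
The positive part is a global well-posedness theorem with scale invariant
hypotheses, which also allows measurable densities, cusps and touching drops.
For $C^{1+\gamma}$ interfaces we reach the endpoint $u_0\in H^\gamma$, under a
smallness condition that involves only the energy and one logarithm of the other
norms. This logarithm is optimal for the Lipschitz bound that we prove.
\end{abstract}

\maketitle

\section{Introduction}

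We study immiscible viscous fluids filling $\R^2$, without surface tension. The
velocity $u$, pressure $P$, density $\rho$ and viscosity $\mu$ solve
\begin{equation}\label{NS}
\nabla\cdot u=0,\qquad D_t\rho=D_t\mu=0,\qquad
\rho D_tu=\nabla\cdot(\mu\DD u)-\nabla P
\end{equation}
in the sense of distributions. Here $D_t=\partial_t+u\cdot\nabla$,
$(\nabla u)_{ij}=\partial_ju_i$ and $\DD u=\nabla u+\nabla u^T$. In terms of the
flow
\[
\partial_tX(y,t)=u(X(y,t),t),\qquad X(y,0)=y,
\]
the transport equations read $\rho\circ X=\rho_0$ and $\mu\circ X=\mu_0$. If
$\rho_0$ and $\mu_0$ jump across the boundary of a domain $D_0$, the free
boundary is $\partial D(t)$, where $D(t)=X(D_0,t)$, and \eqref{NS} contains the
continuity of the normal stress across it. We impose no relation between $\mu$
and $\rho$, so that laws $\mu=\tilde\mu(\rho)$ are included.

The question addressed here is how rough the interface can be when the two
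viscosities differ.

\subsection{Previous Results}
Global weak solutions were constructed by Lions \cite{Lions}, who asked whether
a patch keeps its regularity. For constant viscosity the answer is positive
\cite{LZ,GG18,DM19}. In that case the velocity is Lipschitz for merely bounded
positive densities \cite{PZZ}, even with data in critical spaces \cite{DW,Dan}.
\v{S}kondri\'c and Violini \cite{SV} recently propagated Lipschitz and $C^1$
patches surrounded by vacuum at critical regularity, and $C^{1+\gamma}$ patches
when in addition $u_0\in\dot B^\gamma_{2,1}$.

When the viscosity jumps, the Lipschitz bound depends on the geometry of the
interface. Desjardins \cite{Des} obtained $H^1$ estimates for small contrast.
Paicu and Zhang \cite{PZ} proved global well-posedness for small contrast under
striated Sobolev regularity. The closest work to ours is that of Gancedo and
Garc\'ia-Ju\'arez \cite{GG}. They treat a $C^{1+\gamma}$ interface without
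self-intersections, a piecewise $C^\gamma$ density that is constant at infinity
in the $L^2$ sense, and $u_0\in L^p\cap H^{\gamma+\varepsilon}$ with
$1<p<\min\{\frac2{2-\gamma+\varepsilon},\frac2{1+\gamma}\}$. The admissible
contrast depends on all the corresponding norms. With Luna-Velasco \cite{GGL}
they allowed vacuum on the torus, again for $C^{1+\gamma}$ interfaces and
$H^{\gamma+\varepsilon}$ velocities. Liao and Zimmermann \cite{LZi} allow large
jumps across $W^{2,2+\varepsilon}$ interfaces if the velocity is small. In
\cite{PZ,GG,GGL,LZi} both the interface and the velocity are subcritical for the
scaling of \eqref{NS}.

\subsection*{Main Results}
We normalize the reference viscosity to $1$ and assume throughout that
\begin{equation}\label{data}
0<\rho^m\le\rho_0\le\rho^M,\qquad \|\mu_0-1\|_{L^\infty}\le\delta,\qquad
u_0\in L^2,\quad\nabla\cdot u_0=0,
\end{equation}
with $\delta>0$. The density is only measurable. We write $\|\cdot\|_r$ for the
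norm of $L^r(\R^2)$. Fix $1<p<2$ and set
\[
\cK(t)=\inf_{u_0=f_1+f_2+f_3}
\Big(t^{\frac12}\|\nabla f_1\|_2+\|f_2\|_2+t^{\frac12-\frac1p}\|f_3\|_p\Big),
\qquad \|u_0\|_*=\int_0^\infty\cK(t)\frac{dt}t,
\]
where the $f_i$ are divergence-free fields in $L^2$. The quantity $\|u_0\|_*$ is
scale invariant. Splitting at frequency $t^{-1/2}$ shows that it is finite on the
critical space $\dot B^{2/p-1}_{p,1}$, and on $L^p\cap H^\sigma$ for every
$\sigma>0$.

Let $\PP$ be the Leray projector and
$q=\Delta^{-1}\nabla\cdot\nabla\cdot(\mu\DD u)$ the viscous part of the pressure.
A solution of \eqref{NS} is called \emph{strong} on $[0,T]$ if
$u\in C([0,T];L^2)\cap L^2(0,T;H^1)$, $t^{1/2}u$ is bounded, and
\begin{equation}\label{strong}
\int_0^T(G+tG^2)\,dt<\infty,\qquad
G=\|\nabla u\|_\infty+\|q\|_\infty+\|D_tu\|_2+t^{\frac12}\|\nabla D_tu\|_2 .
\end{equation}

We measure the geometry of $\mu_0$ one point and one scale at a time. Fix
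$\frac34\le\alpha<1$, let $\chi(y)=\frac\alpha\pi(1+|y|^2)^{-1-\alpha}$, which has
integral one, and for $x\in\R^2$, $k\in\mathbb Z$ put
\[
\av f_{x,k}=\int f(x+2^{-k}y)\chi(y)\,dy,\qquad
\|f\|_{x,k}=\av{|f|^2}_{x,k}^{1/2},\qquad
\osc_{x,k}f=\|f-\av f_{x,k}\|_{x,k}.
\]

\begin{defn}\label{layered}
The viscosity $\mu_0$ is \emph{layered with constant $N$} if for every $x\in\R^2$
there are unit vectors $n_k$, Lipschitz functions $\varphi_k:\R^2\to\R$ and Borel
functions $m_k:\R\to[1-\delta,1+\delta]$, $k\in\mathbb Z$, whose \emph{defects}
\[
\beta_k(x)=\|\nabla\varphi_k-n_k\|_{x,k}+|n_k-n_{k+1}|
+\delta^{-1}\|\mu_0-m_k\circ\varphi_k\|_{x,k}
\]
satisfy $\sum_{k\in\mathbb Z}\beta_k(x)\le N$.
\end{defn}

Thus, seen from any point, $\mu_0$ is a function of one almost linear coordinate,
up to errors that are summable over the scales. The definition is invariant under
dyadic dilations.

\begin{thm}\label{main}
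There are $\delta_0=\delta_0(\alpha)>0$ and $C_0=C_0(\alpha,p,\rho^m,\rho^M)$
with the following property. Assume \eqref{data} with $\delta\le\delta_0$, let
$\|u_0\|_*<\infty$, and let $\mu_0$ be layered with constant $N$. Then \eqref{NS}
has a unique strong solution on some interval $[0,T]$. If
\begin{equation}\label{small}
C_0\,\delta\,(1+N)\le e^{-\Lambda},\qquad\text{where}\quad
\Lambda=C_0e^{C_0\|u_0\|_2^2}\|u_0\|_*,
\end{equation}
then the solution is global, $\mu(t)$ is layered with constant
$C_0e^\Lambda(1+N)$ for all $t\ge0$, and
\begin{equation}\label{lip}
\int_0^\infty\|\nabla u\|_\infty\,dt\le\Lambda .
\end{equation}
\end{thm}

A \emph{modulus} is a bounded, continuous, nondecreasing, concave function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if
$\int_0^1\omega(r)\,dr/r<\infty$. A bounded domain $D_0$ is of class
$C^{1,\omega}$ if $D_0=\{\varphi_0>0\}$ for some $\varphi_0\in C^1(\R^2)$ with
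$|\nabla\varphi_0|\ge1$ on $\{\varphi_0=0\}$ and
$|\nabla\varphi_0(x)-\nabla\varphi_0(y)|\le C\omega(|x-y|)$. We call $\varphi_0$ a
defining function, and denote H\"older seminorms by $[\,\cdot\,]_\gamma$.

\begin{thm}\label{patch}
Assume \eqref{data} and let $0<\gamma<1$.

\emph{(a)} Let $D_0$ be of class $C^{1,\omega}$ with $\omega$ Dini,
$\mu_0=1+\kappa1_{D_0}$ and $\delta=|\kappa|$. Then $\mu_0$ is layered, with a
constant independent of $\kappa$.

\emph{(b)} The same holds for $\mu_0=1+\sum_{i=1}^J\kappa_i1_{D^i}$ and
$\delta=\sum|\kappa_i|$, if the $D^i$ are bounded $C^{1+\gamma}$ domains any two of
which are disjoint or nested. Their boundaries may touch and form cusps.

In both cases the solution of Theorem \ref{main} carries each boundary curve to a
$C^1$ curve, whose tangent has a modulus of continuity independent of time.

\emph{(c)} Let $D_0$ have a defining function $\varphi_0$, take $\alpha>\gamma$,
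and let $0<r_0\le\ell$ be lengths such that
\[
[\nabla\varphi_0]_\gamma,\quad[\mu_0]_{\gamma,D_0},\quad
[\mu_0]_{\gamma,\R^2\setminus\overline{D_0}},\quad
\sup_{y\ne0}\frac{\|u_0(\cdot+y)-u_0\|_2}{|y|^\gamma}
\]
are at most $r_0^{-\gamma}$, $\|\mu_0-1\|_2\le\ell$ and
$\|u_0\|_p\le\ell^{2/p-1}$. There is $C=C(\alpha,\gamma,p,\rho^m,\rho^M)$ such
that, if
\begin{equation}\label{log}
C\,\delta\,\log\Big(2+\frac\ell{r_0}\Big)\le e^{-C\|u_0\|_2^2},
\end{equation}
then there is a unique global strong solution, \eqref{lip} holds, and the
parametrization $X(\cdot,t)|_{\partial D_0}$ of $\partial D(t)$ has its derivative
bounded in $C^\gamma$ uniformly for $t\ge0$.
\end{thm}

Part (c) applies to all the data of \cite{GG}, and to any
$u_0\in L^p\cap H^\gamma$ with $1<p<2$. The next theorem shows that neither the Dini
condition in (a) nor the logarithm in (c) can be improved.

\begin{thm}\label{sharp}
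Let $0<\sigma<1$. There are $c>0$ and a compactly supported divergence-free field
$U_0\in H^\sigma$ with the following property. For every modulus
$\omega\le\frac1{10}$ and every $0<|\kappa|\le c$ there is a bounded domain $D_0$
of class $C^{1,\omega}$ such that, for $0<\lambda\le1$ and $0<T\le c$, every strong
solution on $[0,T]$ with data $\rho_0=1$, $\mu_0=1+\kappa1_{D_0}$,
$u_0=\lambda U_0$ satisfies
\begin{equation}\label{lower}
\int_0^T\|\nabla u\|_\infty\,dt\ge
c\min\Big\{1,\ \lambda T\exp\Big(c|\kappa|\int_0^1\frac{\omega(r)}r\,dr\Big)\Big\}.
\end{equation}
In particular, if $\omega$ is not Dini, there is no strong solution on any time
interval, however small $\kappa$ and $\lambda$ are.
\end{thm}

The last assertion follows from \eqref{lower} by letting $T\to0$. The restriction
$\omega\le\frac1{10}$ costs nothing, since truncating $\omega$ changes neither the
class $C^{1,\omega}$ nor the Dini condition. For $\kappa=0$ every patch has a
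global Lipschitz flow, so the obstruction is created by the viscosity jump.

\begin{remark}
Take $\sigma=\gamma$ and $\omega(r)=\frac1{10}\min\{1,(r/r_1)^\gamma\}$ with
$r_1<1$. The data built in Section \ref{sec:sharp} then fit Theorem \ref{patch}(c)
with $\ell/r_0\le C/r_1$ and $\Lambda\le C\lambda$. By \eqref{lower}, the bound
\eqref{lip} fails for small $\lambda$ as soon as $\delta\log(1/r_1)$ exceeds a
fixed constant. It is in this sense that \eqref{log} is optimal. We do not prove
that a singularity forms when \eqref{log} fails, nor that the dependence on the
energy is optimal. In Theorem \ref{patch}(a) and (b), the class that is preserved
is that of Definition \ref{layered}; the modulus we obtain for the tangent may be
worse than the initial one. Vacuum is not treated.
\end{remark}

The main difficulty is that singular integrals do not preserve Dini continuity,
so the H\"older estimates of \cite{GG} have no direct analogue. We replace them by
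an estimate at a single point and a single scale (Lemma \ref{even}): on a layered
function, an even singular integral acts as multiplication by the value of its
symbol at the normal, up to a term whose oscillation is bounded by the defect. As a
result each defect obeys its own differential inequality along its trajectory, with
no loss, and the scales are coupled only through $\|\nabla u\|_\infty$. The same
inequality is precise enough to give the lower bound \eqref{lower}.

Several ideas are borrowed. Transported tangent fields and the cancellation of even
kernels come from the vortex patch problem \cite{Che,BC}. Gradient bounds for linear
systems with layered coefficients are due to Li and Vogelius \cite{LV} and, under
Dini conditions, to Dong \cite{Dong}; see \cite{CD,CDX} for the Stokes system. It is
known that linear elliptic equations with merely continuous coefficients can have
solutions with unbounded gradient \cite{JMV}. Our energy estimates adapt Hoff's
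method \cite{Hoff} as in \cite{PZ,GG}, the splitting of the initial velocity follows
\cite{PZZ,Dan}, and the uniqueness proof follows the scheme of \cite{DM19,GG}.

\medskip
\noindent\textbf{Outline of the paper:} Section \ref{sec:main} proves Theorem
\ref{main}, first existence and then uniqueness. Steps 1--3 of the existence proof
are energy estimates, Step 4 is the Lipschitz bound for the Stokes system, Step 5
follows the defects along the flow, and Step 6 combines them. Sections
\ref{sec:patch} and \ref{sec:sharp} prove Theorems \ref{patch} and \ref{sharp}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Constants $c,C$ depend only on $\alpha,p,\rho^m,\rho^M$, and $\cM$ stands for any
quantity of the form $Ce^{C\|u_0\|_2^2}$. We write $\QQ=I-\PP$,
$n^\perp=(n_2,-n_1)$ and $\nabla^\perp=(\partial_2,-\partial_1)$.

To a divergence-free field $v$ with $\nabla v\in L^2$ we associate
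\[
h=(1-\mu)\DD v,\qquad \nabla w=\nabla\Delta^{-1}\PP\nabla\cdot(\mu\DD v),\qquad
q=\Delta^{-1}\nabla\cdot\nabla\cdot(\mu\DD v).
\]
Since $\nabla\cdot\DD v=\Delta v$,
\begin{equation}\label{repr}
\nabla v=\nabla w+\nabla\Delta^{-1}\PP\nabla\cdot h,\qquad
q=-\Delta^{-1}\nabla\cdot\nabla\cdot h .
\end{equation}
If $\nabla v\in L^4$ and $\delta_0\le\frac12$ is small, the Calder\'on--Zygmund and
Ladyzhenskaya inequalities give, as in \cite{Des},
\begin{equation}\label{L4}
\|\nabla v\|_4^2+\|q\|_4^2\le C\|\nabla w\|_4^2\le C\|\nabla v\|_2\|\Delta w\|_2 .
\end{equation}
We also use the div-curl lemma \cite{CLMS}, combined with $\dot H^1\subset BMO$: if
$f$ or $g$ is divergence free, then
\begin{equation}\label{divcurl}
\Big|\int\pi\tr(\nabla f\nabla g)\Big|\le
C\|\nabla\pi\|_2\|\nabla f\|_2\|\nabla g\|_2 .
\end{equation}

\subsection{Existence}
It is not clear that mollifying $\mu_0$ preserves the constant $N$, so we regularize
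the transport instead. Let $J_\epsilon$ be convolution with a standard mollifier
$j_\epsilon$ supported in $B(0,\epsilon)$. The \emph{regularized system} is
\eqref{NS} with $D_tf$ replaced by
\[
\dot f=\partial_tf+b\cdot\nabla f,\qquad b=J_\epsilon u .
\]
At first we also replace $u_0$ by a mollification, which does not increase $\cK$ or
$\|u_0\|_2$, and $\rho_0,\mu_0$ by smooth functions that are constant near infinity
and obey \eqref{data}. As in Leray's scheme, the energy controls all spatial
derivatives of $b$, and for given $b$ the equations are linear. Hence there is a
global smooth solution, with $u$ in every $H^m$. The estimates of Steps 1--3 do not
depend on any of these regularizations.

\step{1}{$u\in L^\infty(\R_+;L^2)$, $\nabla u\in L^2(\R_+;L^2)$}

Consider the linear problem
\begin{equation}\label{lin}
\rho\dot v=\nabla\cdot(\mu\DD v)-\nabla P,\qquad\nabla\cdot v=0,\qquad v(0)=v_0,
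\end{equation}
of which $u$ is a solution. Testing with $v$,
\begin{equation}\label{energy}
\|\sqrt\rho\,v(t)\|_2^2+\int_0^t\|\sqrt\mu\,\DD v\|_2^2\,ds=\|\sqrt{\rho_0}\,v_0\|_2^2 .
\end{equation}
Recall that $\|\DD f\|_2^2\ge2\|\nabla f\|_2^2$ for every $f\in H^1$. In particular
$\int_0^\infty\|\nabla u\|_2^2\le C\|u_0\|_2^2$.

\step{2}{$t^{1/2}\|\nabla u(t)\|_2\le\cM\cK(t)$}

In \eqref{lin} we have $\Delta w=\PP(\rho\dot v)$ and $P=q+\pi$ with
$\nabla\pi=-\QQ(\rho\dot v)$. The material derivative of $\nabla v$ is
$\nabla\dot v-\nabla v\nabla b$, so $\nabla\cdot\dot v=\tr(\nabla v\nabla b)$.
Testing with $\dot v$ and using \eqref{L4} and \eqref{divcurl},
\begin{align*}
\frac14\frac d{dt}\int\mu|\DD v|^2+\int\rho|\dot v|^2
&=-\int\mu\DD v:(\nabla v\nabla b)+\int(q+\pi)\tr(\nabla v\nabla b)\\
&\le C\|\nabla u\|_2\|\nabla v\|_2\|\dot v\|_2 .
\end{align*}
By Gr\"onwall's lemma,
\begin{equation}\label{H1}
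\|\nabla v(t)\|_2^2+\int_s^t\|\dot v\|_2^2\le\cM\|\nabla v(s)\|_2^2,\qquad s\le t.
\end{equation}
Averaging over the starting time and using \eqref{energy}, we obtain
\begin{equation}\label{smoothing}
(t-s)^{1/2}\|\nabla v(t)\|_2\le\cM\|v(s)\|_2 .
\end{equation}

For the decay, let $z$ be the divergence-free solution of the backward problem
$-\rho\dot z=\nabla\cdot(\mu\DD z)-\nabla P'$ with $z(t)=v(t)$. Reversing time turns
it into \eqref{lin} with drift $-b$, so
$\|z(0)\|_2+t^{1/2}\|\nabla z(0)\|_2\le\cM\|v(t)\|_2$. The quantity
$\int\rho v\cdot z$ is constant in time. By the Gagliardo--Nirenberg inequality,
\[
\|\sqrt\rho\,v(t)\|_2^2\le C\|v_0\|_p\|z(0)\|_{p'}
\le\cM t^{\frac12-\frac1p}\|v_0\|_p\|v(t)\|_2 .
\]
We use this at time $t/2$, together with \eqref{H1} and \eqref{smoothing}, to find
\[
t^{1/2}\|\nabla v(t)\|_2\le\cM\min\big\{t^{\frac12}\|\nabla v_0\|_2,\ \|v_0\|_2,\
t^{\frac12-\frac1p}\|v_0\|_p\big\}.
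\]
The claim follows by linearity, applying this to the three pieces of $u_0$.

\step{3}{Estimates for $\dot u$ and $\nabla\dot u$}

With $S=\mu\DD u-PI$ we have $\rho\ddot u=\nabla\cdot(\dot S-S\nabla b^T)$. We test
with $\dot u$ and write
\[
\int\dot P\,\nabla\cdot\dot u=\frac d{dt}\int P\tr(\nabla u\nabla b)
-\int P\big(\tr(\nabla\dot u\nabla b)+\tr(\nabla u\nabla\dot b)\big).
\]
The cubic term $\tr(\nabla u(\nabla b)^2)$ is absent because the square of a
trace-free $2\times2$ matrix is a multiple of $I$. Thus
$\mathcal E=\frac12\int\rho|\dot u|^2-\int P\tr(\nabla u\nabla b)$ satisfies
\[
\mathcal E'+\frac12\int\mu|\DD\dot u|^2\le C\int|\nabla u||\nabla b||\nabla\dot u|
-\int P\big(2\tr(\nabla\dot u\nabla b)+\tr(\nabla u\nabla\dot b)\big).
\]
Differentiating the identity
\[
\dot b(x)=J_\epsilon\dot u(x)+\int j_\epsilon(x-y)\,(b(x)-b(y))\cdot\nabla u(y)\,dy
\]
gives $\|\nabla\dot b\|_2\le\|\nabla\dot u\|_2+C\|\nabla u\|_4^2$. We split
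$P=q+\pi$ and apply \eqref{L4} and \eqref{divcurl} to get
\[
\mathcal E'+c\|\nabla\dot u\|_2^2\le C\|\nabla u\|_2^2\|\dot u\|_2^2,\qquad
\Big|\int P\tr(\nabla u\nabla b)\Big|\le C\|\nabla u\|_2^2\|\dot u\|_2 .
\]

Note that $\cK\le\|u_0\|_2$ and that $\cK$ is comparable to $\cK(t)$ on $[t/2,2t]$.
By Step 2 and \eqref{H1}, both $\sup\|\nabla u\|_2^2$ and $\int\|\dot u\|_2^2$ over
this interval are at most $\cM\cK(t)^2/t$. We integrate the inequality for
$\mathcal E$ from a time in $[t/2,t]$ at which
$\|\dot u\|_2^2\le\cM\cK(t)^2/t^2$. The result is
\begin{equation}\label{H2}
t\|\nabla u(t)\|_2^2+t^2\|\dot u(t)\|_2^2+t^2\int_t^{2t}\|\nabla\dot u\|_2^2
\le\cM\cK(t)^2 .
\end{equation}
Therefore $B(t)=t^{-1/2}\|\nabla u\|_2+\|\dot u\|_2+t^{1/2}\|\nabla\dot u\|_2$
satisfies
\begin{equation}\label{B}
\int_t^{2t}B\,ds+\Big(\int_t^{2t}sB^2\,ds\Big)^{\frac12}\le\cM\cK(t),\qquad
\int_0^\infty B\,dt\le L:=\cM\|u_0\|_* .
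\end{equation}
From $\|u\|_\infty\le C\|u\|_2^{1/3}\|\nabla u\|_4^{2/3}$ and
$\partial_tu=\dot u-b\cdot\nabla u$ we also get
\begin{equation}\label{compact}
t^{3/4}\|\nabla u\|_4+t^{1/2}\|u\|_\infty\le\cM,\qquad
\|\partial_tu\|_2\le\cM\cK(t)/t .
\end{equation}

We now remove the smoothing of the data, keeping $\epsilon$ fixed. By
\eqref{compact}, the velocities are equicontinuous on $[0,\infty)$ with values in
$L^2$, and a subsequence converges locally uniformly on $\R^2\times(0,\infty)$. On
bounded time intervals the flows are uniformly bi-Lipschitz, and they converge
locally uniformly to the flow of the limit drift. As they preserve measure, the
densities and viscosities converge in $L^1_{loc}$ to $\rho_0\circ X^{-1}$ and
$\mu_0\circ X^{-1}$. We obtain a solution of the regularized system with the original
data, which still satisfies \eqref{energy} and \eqref{H2}--\eqref{compact}. This is
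the solution used from now on.

Finally, let $\alpha'=(1+\alpha)/2$. We have $\|\nabla w\|_2\le Ct^{1/2}B$ and
$[\nabla w]_{\alpha'}\le C\|\dot u\|_{2/(1-\alpha')}\le Ct^{-\alpha'/2}B$, hence
$\|\nabla w\|_\infty\le CB$. It follows that
\begin{equation}\label{oscw}
\osc_{x,k}\nabla w(t)\le CB(t)\min\big\{(2^k\sqrt t)^{-\alpha},\,2^k\sqrt t\big\}.
\end{equation}
In particular $\sum_k\osc_{x,k}\nabla w\le CB$. We set
\begin{equation}\label{nu}
\nu_k=\int B(t)\min\big\{(2^k\sqrt t)^{-\alpha},\,2^k\sqrt t\big\}\,dt,
\qquad\text{so that}\quad\sum_k\nu_k\le CL,
\end{equation}
the integral being taken over the time interval under consideration.

\step{4}{The Lipschitz bound for the Stokes system}

We fix $x$ and omit it from the notation. Since $\chi(2y)\le\chi(y)$,
\begin{equation}\label{consec}
\|f\|_{x,k+1}\le2\|f\|_{x,k},\qquad|\av f_{k+1}-\av f_k|\le2\osc_kf .
\end{equation}
For $f\in L^2$ we have $\|f\|_{x,k}\le C2^k\|f\|_2$, and $\av f_k\to f(x)$ as
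$k\to+\infty$ for a.e.\ $x$.

\begin{lemma}\label{even}
Let $R$ be a Fourier multiplier whose scalar or matrix symbol $\widehat R$ is even,
homogeneous of degree zero and smooth away from the origin. Let $h\in L^2$, $|n|=1$,
$\varphi$ Lipschitz, and $H$ a bounded Borel function. Then
\begin{align}
\osc_k(Rh)&\le C\|h\|_{x,k},\label{even1}\\
\osc_k\big(Rh-\widehat R(n)h\big)&\le
C\|h-H\circ\varphi\|_{x,k}+C\sup|H|\,\|\nabla\varphi-n\|_{x,k},\label{even2}
\end{align}
where $C$ depends only on $\alpha$ and on finitely many derivatives of $\widehat R$
on the unit circle.
\end{lemma}

\begin{proof}
We may assume that $R$ is scalar, $x=0$ and $k=0$. Then $\osc_0F$ is the supremum of
$|\int F\psi|$ over $\psi\in C_c^\infty$ with $\int\psi=0$ and
$\int|\psi|^2\chi^{-1}\le1$. We claim that for such $\psi$, and any multiplier $R'$
that is smooth and homogeneous of degree zero,
\begin{equation}\label{weighted}
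\int|R'\psi|^2\chi^{-1}\le C .
\end{equation}
Let $A_0=B(0,1)$, $A_j=\{2^{j-1}\le|y|<2^j\}$, $\psi_j=\psi1_{A_j}$ and
$s_j=2^{(1+\alpha)j}\|\psi_j\|_2$, so that $\sum s_j^2\le C$. Let $K$ be the kernel of
$R'$ away from the origin. On $A_i$, the terms with $|j-i|\le2$ are handled by the
$L^2$ bound. For $j>i+2$ we have $|R'\psi_j|\le C2^{-j}\|\psi_j\|_2$. For $j<i-2$,
\[
R'\psi_j(y)=K(y)\int\psi_j+O\big(2^{2j-3i}\|\psi_j\|_2\big),\qquad
\Big|\sum_{j<i-2}\int\psi_j\Big|\le C\sum_{j\ge i-2}2^j\|\psi_j\|_2,
\]
where the last bound uses $\int\psi=0$. Altogether
\[
2^{(1+\alpha)i}\|R'\psi\|_{L^2(A_i)}\le C\sum_j2^{-(1-\alpha)|i-j|}s_j,
\]
which gives \eqref{weighted}. By duality, \eqref{even1} follows.

Since $\widehat R$ is even, $\widehat R-\widehat R(n)$ vanishes at both $n$ and $-n$.
Hence $\widehat R(\xi)-\widehat R(n)=i(\xi\cdot n^\perp)\widehat R_1(\xi)$, with
$\widehat R_1$ smooth and homogeneous of degree $-1$, uniformly in $n$. Let $\Phi$ be
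the transpose of $R_1$ applied to $\psi$. It is smooth, with $\Phi=O(|y|^{-2})$ and
$\nabla\Phi=O(|y|^{-3})$. The bounded field $H(\varphi)\nabla^\perp\varphi$ is
divergence free, being $\nabla^\perp$ of a Lipschitz function, so it is orthogonal to
$\nabla\Phi$. Thus
\[
\int\big(Rh-\widehat R(n)h\big)\psi=-\int h\,n^\perp\cdot\nabla\Phi
=-\int\big[(h-H(\varphi))n^\perp+H(\varphi)(n-\nabla\varphi)^\perp\big]\cdot\nabla\Phi .
\]
As \eqref{weighted} applies to $\nabla\Phi$, this proves \eqref{even2}.
\end{proof}

\begin{prop}\label{stokes}
Let $\|\mu-1\|_\infty\le\delta\le\delta_0$ and let $v,w,q$ be as in \eqref{repr}. Let
$(n_k,\varphi_k,m_k)$ be any triples as in Definition \ref{layered}, with defects
$\beta_k$ for $\mu$ at $x$. Then
\begin{equation}\label{tang}
\osc_k(n_k^\perp\cdot\nabla v)\le C\osc_k\nabla w+C\delta\beta_k\|\nabla v\|_\infty .
\end{equation}
If $x$ lies outside a null set that depends only on $v$ and $q$, then also
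\begin{equation}\label{point}
|\nabla v(x)|+|q(x)|\le
C\exp\Big(C\delta\sum_k\min\{1,\beta_k\}\Big)\sum_k\osc_k\nabla w .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{repr}, $\DD v=\DD w+\Pi h$ with $\Pi=\DD\Delta^{-1}\PP\nabla\cdot$. On
symmetric trace-free matrices, the symbol of $\Pi$ at a unit vector $n$ is the
orthogonal projection
\begin{equation}\label{symbol}
\widehat\Pi(n)h=(n^\perp\cdot hn)\,(n\otimes n^\perp+n^\perp\otimes n).
\end{equation}
Define
\[
\Gamma_k=\DD v-\widehat\Pi(n_k)h=\DD w+\Pi h-\widehat\Pi(n_k)h,\qquad
g_k=|\av{\Gamma_k}_k| .
\]
The first expression shows that $|\Gamma_k|\le C|\nabla v|$ and that
\[
h=F_k(\mu)\Gamma_k,\qquad F_k(s)=(1-s)\big(I-(1-s)\widehat\Pi(n_k)\big)^{-1}.
\]
On $[1-\delta,1+\delta]$ we have $|F_k|\le2\delta$ and $|F_k'|\le4$. We apply
\eqref{even2} with $H=F_k(m_k)\av{\Gamma_k}_k$ and obtain, for every $R$ as in Lemma
\ref{even},
\[
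\osc_k\big(Rh-\widehat R(n_k)h\big)\le C\delta(\osc_k\Gamma_k+\beta_kg_k).
\]
Take first $R=\Pi$. For small $\delta_0$, the second expression for $\Gamma_k$ lets us
absorb $\osc_k\Gamma_k$, which is finite. Hence, for every $R$,
\begin{equation}\label{good}
\osc_k\Gamma_k+\osc_k\big(Rh-\widehat R(n_k)h\big)\le
C\osc_k\nabla w+C\delta\beta_kg_k .
\end{equation}
The symbol of $R=n_k^\perp\cdot\nabla\Delta^{-1}\PP\nabla\cdot$ vanishes at $n_k$, so
\eqref{repr} and \eqref{good} give \eqref{tang}.

For \eqref{point} we may assume $\beta_k\le3$, since otherwise $(\varphi_k,m_k)$ can be
replaced by $(n_k\cdot y,1)$ without affecting the other defects. Let
$Z=\sum\beta_k$ and $W=\sum\osc_k\nabla w$, which we may assume finite. By
\eqref{good},
\begin{equation}\label{hsize}
\|h\|_{x,k}\le2\delta\|\Gamma_k\|_{x,k}\le C\delta(g_k+\osc_k\nabla w).
\end{equation}
Since $|\Gamma_{k+1}-\Gamma_k|\le C\beta_k|h|$, the bounds \eqref{consec},
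\eqref{good} and \eqref{hsize} yield
\[
g_{k+1}\le(1+C\delta\beta_k)g_k+C\osc_k\nabla w .
\]
As $g_k\to0$ when $k\to-\infty$, we get $g_k\le Ce^{C\delta Z}W$ for all $k$. In the
same way, the sequence $\av{Rh-\widehat R(n_k)h}_k$ tends to zero at $-\infty$ and its
increments are bounded by the right side of \eqref{good}. With \eqref{hsize} this
gives $|\av{Rh}_k|\le Ce^{C\delta Z}W$. Also $|\av{\nabla w}_k|\le2W$. We take for $R$
the two operators in \eqref{repr} and let $k\to+\infty$.
\end{proof}

\step{5}{Transport of the layers}

Let $b$ be any divergence-free drift in $L^1(0,T;W^{1,\infty})$, $X$ its flow and
$x(t)=X(x,t)$. Averages are now centered at $x(t)$. Starting from the triples of
$\mu_0$ at $x$, define
\[
\varphi_k(t)=\varphi_k\circ X^{-1},\qquad
c_k'=\av{\nabla b}_k\,c_k,\quad c_k(0)=n_k^\perp,
\]
and
\[
\eta_k(t)=\|\nabla^\perp\varphi_k(t)-c_k\|_{x(t),k}+|c_k-c_{k+1}|
+\frac{|c_k|}\delta\|\mu-m_k\circ\varphi_k(t)\|_{x(t),k}.
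\]
Then $\eta_k(0)=\beta_k(x)$. Define $n_k(t)$ by $n_k(t)^\perp=c_k/|c_k|$. The triples
$\big(n_k(t),\varphi_k(t)/|c_k|,m_k(|c_k|\,\cdot)\big)$ have defects at most
$2\eta_k/|c_k|$ for $\mu(t)$ at $x(t)$. We claim that
\begin{equation}\label{etaODE}
\eta_k'\le C\|\nabla b\|_\infty\eta_k+3\osc_k(c_k\cdot\nabla b).
\end{equation}

To see this, write the two norms in Lagrangian variables. The weight becomes
$4^k\chi\big(2^k(X(y,t)-x(t))\big)$, whose logarithmic time derivative is bounded by
$C\|\nabla b\|_\infty$. The function $(\mu-m_k\circ\varphi_k(t))\circ X$ does not
depend on time. Since $\det\nabla X=1$, the function
\begin{equation}\label{Y}
Y_k=\nabla^\perp\varphi_k(t)\circ X-c_k=\nabla X\,\nabla^\perp\varphi_k-c_k
\end{equation}
satisfies
\begin{equation}\label{Yt}
\partial_tY_k=(\nabla b\circ X)Y_k+\big(c_k\cdot\nabla b-\av{c_k\cdot\nabla b}_k\big)\circ X .
\end{equation}
Finally,
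\[
(c_k-c_{k+1})'=\av{\nabla b}_{k+1}(c_k-c_{k+1})
+\av{c_k\cdot\nabla b}_k-\av{c_k\cdot\nabla b}_{k+1}.
\]
Together with \eqref{consec}, these identities prove \eqref{etaODE}.

Set $V(t)=\int_0^t\|\nabla u\|_\infty$. If $b=u$ or $b=J_\epsilon u$, then
$e^{-V}\le|c_k|\le e^V$, and \eqref{tang} gives
\begin{equation}\label{osccu}
\osc_k(c_k\cdot\nabla u)\le Ce^V\osc_k\nabla w+CV'\eta_k .
\end{equation}
When $b=u$, Gr\"onwall's lemma and \eqref{oscw} therefore give
\begin{equation}\label{eta}
\eta_k(t)\le Ce^{CV(t)}(\beta_k(x)+\nu_k).
\end{equation}
Now let $b=J_\epsilon u$. For $2^{-k}\ge\epsilon$ we have
$\osc_kJ_\epsilon f\le C\osc_kf$, by Minkowski's inequality. For $2^{-k}<\epsilon$, the
bounds $|\nabla b|\le V'$ and $|\nabla^2b|\le CV'/\epsilon$ give
$\osc_k\nabla b\le CV'(2^k\epsilon)^{-\alpha}$. So in this case
\begin{equation}\label{etaeps}
\eta_k(t)\le Ce^{CV(t)}\big(\beta_k(x)+\nu_k+(2^k\epsilon)^{-\alpha}1_{2^k\epsilon>1}\big).
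\end{equation}

\step{6}{Closing the estimates}

We first check that $V$ is finite for the regularized solution. The energy gives
$\|\nabla b\|_\infty\le C_\epsilon$ and
$\osc_k\nabla b\le C_\epsilon\min\{2^{-\alpha k},2^k\}$. By \eqref{etaODE}, $\mu(t)$ is
layered with a locally bounded constant. Then \eqref{point}, \eqref{oscw} and \eqref{B}
show that $V$ is finite and continuous.

For $A\ge1$ let
\[
\Sigma(A)=\sup_x\sum_k\min\{1,A(\beta_k(x)+\nu_k)\}\le A(N+CL).
\]
We insert \eqref{etaeps} into \eqref{point}. The last term of \eqref{etaeps}
contributes at most $C(1+V)$ to the sum in the exponent. Hence, for a constant $C_1$
independent of $\epsilon$,
\begin{equation}\label{boot}
\|\nabla u\|_\infty+\|q\|_\infty\le C_1e^{\Psi(V(t))}B(t),\qquad
\Psi(V)=C_1\delta\big(\Sigma(e^{C_1V})+1+V\big).
\end{equation}
Suppose that
\begin{equation}\label{criterion}
\Psi(3C_1L)\le1 .
\end{equation}
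We may assume $u_0\ne0$, so that $L>0$. As long as $V\le3C_1L$, \eqref{boot} and
\eqref{B} give $V\le eC_1L$. By continuity, for all times,
\begin{equation}\label{final}
V\le3C_1L,\qquad\|\nabla u\|_\infty+\|q\|_\infty\le3C_1B .
\end{equation}
If $C_0$ is large, then \eqref{small} implies \eqref{criterion}, and
$3C_1L\le\Lambda$.

If \eqref{small} is not assumed, we use \eqref{B} to choose $T>0$, independent of
$\epsilon$, with $C_1e^{\Psi(1)}\int_0^TB<1$. The same argument gives $V\le1$ and
$\|\nabla u\|_\infty+\|q\|_\infty\le C_1e^{\Psi(1)}B$ on $[0,T]$.

In either case the flows are bi-Lipschitz uniformly in $\epsilon$, so we can let
$\epsilon\to0$ exactly as at the end of Step 3. The limit solves \eqref{NS}. The bounds
on $V$, the bounds \eqref{H2}--\eqref{compact}, and the resulting bounds for $\nabla u$
and $q$ in $L^2(t,2t;L^\infty)$ pass to the limit. Summing over dyadic time intervals
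gives \eqref{strong}, and \eqref{final} gives \eqref{lip}. Step 5 with $b=u$ applies to
the limit, and \eqref{eta} shows that $\mu(t)$ is layered with constant
$Ce^{CV}(N+CL)$. Under \eqref{small} this is at most $C_0e^\Lambda(1+N)$. \qed

\subsection{Uniqueness}
Let $u_1,u_2$ be strong solutions with the same data, and let $G$ be the sum of their
functions \eqref{strong}. Constants may now depend on the solutions. The definition of
strong solution persists when the origin of time is moved forward, so it suffices to
treat a short interval. We thus assume that $\vartheta=\int_0^T(G+tG^2)\,dt$ is small.

Let $v_i=u_i\circ X_i$, $A_i=(\nabla X_i)^{-1}$, $\tilde v=v_1-v_2$,
$\tilde A=A_1-A_2$ and $d=\|\nabla\tilde v\|_{L^2_TL^2}$. The matrix $A_i$ is the
adjugate of $\nabla X_i=I+\int_0^t\nabla v_i$, hence linear in it. Therefore
\[
\|A_i-I\|_\infty\le C\vartheta,\qquad\|\partial_tA_i\|_\infty\le CG,\qquad
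\|\tilde A\|_2\le Ct^{\frac12}d,\qquad\|\partial_t\tilde A\|_2\le C\|\nabla\tilde v\|_2 .
\]
We also have Piola's identity $\nabla\cdot(A_if)=\tr(\nabla fA_i)$, and
$\nabla\cdot(A_iv_i)=0$. By interpolation, $\|v_2\|_\infty\le CG^{1/2}$ and
$\|\partial_tv_2\|_4\le Ct^{-1/4}G$.

We correct the divergence of $\tilde v$ by solving
\[
\xi=\QQ\big((I-A_1)\xi-\tilde Av_2\big).
\]
The operator $\QQ(I-A_1)$ has norm at most $\frac12$ on $L^2$, on $L^{4/3}$ and, by
Piola's identity, on $H^1$. So $\xi$ is well defined, and
\[
\|\xi\|_2\le Cd\,t^{\frac12}\|v_2\|_\infty,\qquad\|\nabla\xi\|_2\le Cd\,t^{\frac12}G .
\]
Differentiating in time, $\partial_t\xi$ solves the same equation with $\tilde Av_2$
replaced by $\partial_tA_1\xi+\partial_t\tilde Av_2+\tilde A\partial_tv_2$. Thus
$\partial_t\xi=\xi_1+\xi_2$ with
\[
\|\xi_1\|_2\le Cd\,t^{\frac12}G^{\frac32}+CG^{\frac12}\|\nabla\tilde v\|_2,\qquad
\|\xi_2\|_{4/3}\le Cd\,t^{\frac14}G .
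\]
The field $z=\tilde v-\xi$ belongs to $L^\infty_TL^2\cap L^2_TH^1$ and satisfies
$\nabla\cdot(A_1z)=0$. Since $G\in L^1$, we have $\|z\|_2\to0$ along a sequence of
times tending to zero.

Write the momentum equations as
\[
\rho_iD_tu_i-\nabla\cdot(\mu_i\DD u_i-q_iI)=-\nabla\pi_i,\qquad
\nabla\pi_i=-\QQ(\rho_iD_tu_i).
\]
We test the $i$-th one with $z\circ X_i^{-1}$, change variables and subtract. The terms
with $q_1$ and $\pi_1$ vanish, because $z\circ X_1^{-1}$ is divergence free. Up to
sign, those with $q_2$ and $\pi_2$ equal
\[
\int(q_2\circ X_2)\tr(\nabla z\,\tilde A)\qquad\text{and}\qquad
\int\nabla(\pi_2\circ X_2)\cdot\tilde Az .
\]
The viscous terms give $\frac12\|\sqrt{\mu_1}\,\DD(z\circ X_1^{-1})\|_2^2$, with an
error at most $C(\|\nabla\xi\|_2+G\|\tilde A\|_2)\|\nabla z\|_2$. Since
$\|\nabla\pi_2\|_4\le Ct^{-1/4}G$, we arrive at
\[
\frac d{dt}\|\sqrt{\rho_0}\,z\|_2^2+c\|\nabla z\|_2^2\le
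Cd\,t^{\frac12}G\|\nabla z\|_2+C\|\xi_1\|_2\|z\|_2+Cd\,t^{\frac14}G\|z\|_4 .
\]
The time derivative is justified because, away from $t=0$, $z$ lies in
$L^2_t(L^2\cap L^4)$ and $\partial_tz$ in $L^2_t(L^2+L^{4/3})$.

Let $e=\|z\|_{L^\infty_TL^2}+\|\nabla z\|_{L^2_TL^2}$, which controls
$\|z\|_{L^4_TL^4}$. By H\"older's inequality, $\int t^{1/2}G^{3/2}\le\vartheta$ and
$\int t^{1/3}G^{4/3}\le\vartheta$. Integration in time gives
$e^2\le C\vartheta^{1/2}de$. Hence
$d\le e+\|\nabla\xi\|_{L^2_TL^2}\le C\vartheta^{1/2}d$, and $d=0$. It follows that
$v_1=v_2$ and $X_1=X_2$, so the solutions coincide. \qed

\section{Proof of Theorem \ref{patch}}\label{sec:patch}

We write $s=2^{-k}$. In all three cases $n_k=n$ will not depend on $k$, so at each
scale we may use the best of several choices of $(\varphi_k,m_k)$. The choice
$(n\cdot y,1)$ is always available and gives
\begin{equation}\label{far}
\beta_k(x)\le C\delta^{-1}\|\mu_0-1\|_2/s .
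\end{equation}

\step{1}{Dini domains}

Let $d=\operatorname{dist}(x,\partial D_0)$, attained at $\bar x$, and let
$n=\nabla\varphi_0(\bar x)/|\nabla\varphi_0(\bar x)|$. If $s<d$, the choice
$(n\cdot y,\mu_0(x))$ gives $\beta_k\le C(s/d)^\alpha$. If $s\ge d$, take
$\varphi_k=\varphi_0/|\nabla\varphi_0(\bar x)|$ and $m_k=1+\kappa1_{(0,\infty)}$. Then
\begin{equation}\label{dini}
\beta_k\le C\sum_{j\ge0}2^{-\alpha j}\omega(2^js).
\end{equation}
The right side is summable over $k\ge0$, since $\omega$ is bounded and Dini. We use
\eqref{far} for $k<0$. This shows that $\mu_0$ is layered in case (a).

\step{2}{Touching domains}

Let $d_i=\operatorname{dist}(x,\partial D^i)$, labelled so that $d_1$ is the smallest.
Let $P_i$ be the half-plane tangent to $D^i$ at a boundary point nearest to $x$. The
symmetric difference $D^i\triangle P_i$ does not meet $B(x,d_i)$, and its area in
$B(x,r)$ is at most $Cr^{2+\gamma}$.

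Suppose that the lines $\partial P_1$ and $\partial P_i$ meet at an angle
$\theta\in(0,\pi/2]$. They bound four sectors of opening at least $\theta$, with vertex
within $Cd_i/\theta$ of $x$. Since $D^1$ and $D^i$ are disjoint or nested, one of these
sectors is contained in $(D^1\triangle P_1)\cup(D^i\triangle P_i)$. Comparing areas
gives $\theta\le Cr^\gamma$ for all $r>Cd_i/\theta$. Hence
$\theta\le Cd_i^{\gamma/(1+\gamma)}$.

Rotate each $P_i$ about $x$ until its boundary is parallel to $\partial P_1$, whose
normal we call $n$. This changes nothing in $B(x,d_i)$, and changes an area at most
$C\theta r^2$ in $B(x,r)$. So $\mu_0$ agrees with a function of $n\cdot y$ outside a set
whose density in $B(x,r)$ is at most $Cr^{\gamma/(1+\gamma)}$ for all $r$. Thus
$\beta_k\le Cs^{\gamma/(2+2\gamma)}$. With \eqref{far}, $\mu_0$ is layered in case (b).

\step{3}{The logarithmic condition}

In case (c), constants may depend on $\gamma$. We make the choices of Step 1, except
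that for $s\ge d$ the two values of $m_k$ are the one-sided limits of $\mu_0$ at
$\bar x$. Using $\gamma<\alpha$ and \eqref{far},
\[
\beta_k(x)\le C\delta^{-1}\min\{(s/r_0)^\gamma,\ell/s\}+C(s/d)^\alpha1_{s<d}.
\]
Mollifying $u_0$ at scale $\sqrt t$ gives the first of the bounds
\[
\cK(t)\le\min\big\{C(\sqrt t/r_0)^\gamma,\ \|u_0\|_2,\ (\ell/\sqrt t)^{2/p-1}\big\},
\]
and the other two are immediate. By \eqref{B} and \eqref{nu},
\[
L\le\cM\log(2+\ell/r_0),\qquad
\nu_k\le\cM\min\big\{(s/r_0)^\gamma,(\ell/s)^{2/p-1}\big\}.
\]
These sequences decay geometrically, so
$\Sigma(A)\le C\log(2+A\cM\delta^{-1}\ell/r_0)$. Consequently
\[
\Psi(3C_1L)\le C\delta\log(1/\delta)+\cM\delta\log(2+\ell/r_0).
\]
If the constant in \eqref{log} is large, then $\delta\le\delta_0$ and
\eqref{criterion} holds. Step 6 of Section \ref{sec:main} gives the global solution
and \eqref{lip}.

\step{4}{Regularity of the moving curves}

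Constants may now depend on the data, but not on time. Let $\mathcal C$ be one of the
initial curves and $\tau$ its unit tangent. For $x\in\mathcal C$ the choices above
have $n^\perp=\tau(x)$, after a change of sign if necessary. Moreover
\[
\varepsilon_k=\sup_{x\in\mathcal C}\sum_{j\ge k}(\beta_j(x)+\nu_j)\longrightarrow0
\qquad(k\to+\infty),
\]
and $\varepsilon_k\le C2^{-\gamma k}$ in case (c). By \eqref{eta}, the vectors $c_k(t)$
converge to a limit $c_\infty(x,t)$ with $|c_k-c_\infty|\le C\varepsilon_k$ and
$e^{-V}\le|c_\infty|\le e^V$. Since $X$ is bi-Lipschitz, \eqref{Y} and \eqref{eta} give
\begin{equation}\label{dirder}
\|\nabla X(\cdot,t)\,\tau(x)-c_\infty(x,t)\|_{x,k}\le C\varepsilon_k .
\end{equation}

The maps $y\mapsto2^k(X(x+2^{-k}y,t)-X(x,t))$ are uniformly Lipschitz. By
\eqref{dirder}, each of their limits has constant derivative $c_\infty(x,t)$ in the
direction $\tau(x)$. Hence $X(\cdot,t)|_{\mathcal C}$ is differentiable at $x$ with
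respect to arc length, with derivative $c_\infty(x,t)$. If $x,x'\in\mathcal C$ and
$|x-x'|\le2^{-k}$, the norms $\|\cdot\|_{x,k}$ and $\|\cdot\|_{x',k}$ are comparable,
and \eqref{dirder} yields
\[
|c_\infty(x,t)-c_\infty(x',t)|\le C\varepsilon_k+C|\tau(x)-\tau(x')| .
\]
This proves the remaining assertions of (a), (b) and (c). \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We take $\alpha=\frac34$, $\delta=|\kappa|$ and $\varsigma=(1+\sigma)/2$. Constants
depend only on $\sigma$. For $0\le m\le n$ let
$I_{m,n}=\int_{2^{-n}}^{2^{-m}}\omega(r)\,dr/r$.

\step{1}{The initial data}

Fix a smooth bounded domain $D_*$, symmetric about the vertical axis, that coincides
with the upper half-plane in $B(0,2)$. Set
\[
\varphi_0(x)=x_2+\sgn(\kappa)\int_0^{|x_1|}\omega(r)\,dr,\qquad
D_0=\{x:(x_1,\varphi_0(x))\in D_*\}.
\]
Then $D_0$ is of class $C^{1,\omega}$ and coincides with $\{\varphi_0>0\}$ in $B(0,1)$.
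Near the origin, the less viscous fluid forms a shallow notch in the more viscous one.
At $x=0$ we use the triples $(e_2,\varphi_0,1+\kappa1_{(0,\infty)})$. For $k\ge0$ their
defects are bounded by the right side of \eqref{dini} plus $C2^{-\alpha k}$, so
\begin{equation}\label{sumbeta}
\beta_k\le C,\qquad\sum_{k=m}^{n-1}\beta_k\le C(I_{m,n}+1).
\end{equation}

Let $U_0=\nabla^\perp\big(\zeta(x)\,x_1x_2|x|^{\varsigma-2}\big)$, where $\zeta\ge0$ is a
radial cutoff equal to $1$ near the origin. Then
$U_0\in B^\varsigma_{2,\infty}\subset H^\sigma$ and $|U_0|\le C|x|^{\varsigma-1}$. For
$t\le1$ and $j=0,1,2$, the heat flow $\bar u=\lambda e^{t\Delta}U_0$ satisfies
\begin{equation}\label{heat}
\|\nabla^j\bar u\|_\infty\le C\lambda t^{\frac{\varsigma-1-j}2},\qquad
\|\nabla\bar u\|_2\le C\lambda t^{\frac{\varsigma-1}2},\qquad
\partial_1\bar u_1(0,t)\ge c\lambda t^{\frac\varsigma2-1}.
\end{equation}
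The last bound holds because the derivative $\partial_1\partial_2$ of the heat kernel
equals $x_1x_2/(4t^2)$ times the kernel, so that the integrand is nonnegative.

Let $u$ be a strong solution on $[0,T]$, $T\le1$. By uniqueness, $u_1$ is odd and $u_2$
is even in $x_1$. We may assume that $V=\int_0^T\|\nabla u\|_\infty$ is smaller than a
constant of our choice, since otherwise \eqref{lower} holds. The point $x(t)=X(0,t)$
stays on the vertical axis. From $\|u\|_\infty^2\le C\|u\|_2\|\nabla u\|_\infty$ we get
\begin{equation}\label{tip}
|x(t)|\le C(tV)^{1/2}.
\end{equation}
All averages below are centered at $x(t)$.

\step{2}{The strain at the parabolic scale}

The difference $f=u-\bar u$ vanishes at $t=0$ and satisfies
\[
\frac12\frac d{dt}\|f\|_2^2+\frac12\int\mu|\DD f|^2
=-\int(\mu-1)\DD\bar u:\nabla f-\int\big((f+\bar u)\cdot\nabla\bar u\big)\cdot f .
\]
By \eqref{heat} and Gr\"onwall's lemma,
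\begin{equation}\label{close}
\int_0^t\|\nabla f\|_2^2\le C\lambda^2(\delta^2+t^\varsigma)t^\varsigma,\qquad
\int_0^t\|\nabla u\|_2^2\le C\lambda^2t^\varsigma .
\end{equation}

We need a second order estimate valid for any strong solution. Let
$S=\mu\DD u-qI$ and $z=\PP D_tu$. Since $\rho=1$, we have $z=\Delta w=\nabla\cdot S$.
Moreover $D_t(\mu\DD u)-\mu\DD D_tu$ is a multiple of $I$. Hence, in distributions,
\[
\partial_tz=\PP\nabla\cdot\big(\mu\DD D_tu-S\nabla u^T-z\otimes u\big).
\]
By \eqref{strong}, $u\circ X$ is continuous in $H^1$ for $t>0$. So, away from $t=0$,
the right side belongs to $L^2_tH^{-1}$ and $z$ to $L^2_tH^1$, and we may test with
$z$. We use \eqref{L4} and
$\|\nabla(D_tu-z)\|_2=\|\nabla\cdot D_tu\|_2\le C\|\nabla u\|_4^2$ to obtain
\[
\frac d{dt}\|z\|_2^2+c\|\nabla z\|_2^2\le C\|\nabla u\|_2^2\|z\|_2^2 .
\]
Also $\|z\|_2^2\le C\|\nabla u\|_2\|\nabla z\|_2$, and $t\|z\|_2\to0$ along a sequence
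of times tending to zero. Multiplying by $t^2$ and using Gr\"onwall's lemma and
\eqref{close}, we find
\begin{equation}\label{Bz}
\int_0^tsB^2\,ds\le C\lambda^2t^\varsigma,\qquad\text{where now}\quad
B=t^{-\frac12}\|\nabla u\|_2+\|z\|_2+t^{\frac12}\|\nabla z\|_2 .
\end{equation}
Since $\Delta w=z$, the bound \eqref{oscw} holds with this $B$. So does \eqref{eta},
and \eqref{Bz} gives $\sum\nu_k\le C$.

Let $\theta\in(0,1)$ and choose $m\ge0$ with
$\theta\sqrt T/2<2^{-m}\le\theta\sqrt T$. Put $a_k=2\av{\partial_1u_1}_k$ and
$Q=\lambda T^{\varsigma/2-1}$. We apply Chebyshev's inequality to \eqref{close} and
\eqref{Bz}, and use \eqref{heat}, \eqref{tip} and \eqref{oscw}. This gives a set
$\mathcal T\subset[T/2,T]$ of measure at least $T/4$ on which
\begin{equation}\label{start}
a_m\ge\Big(c-C\theta-CV^{\frac12}-C\frac{\delta+T^{\varsigma/2}}\theta\Big)Q,\qquad
\sum_{k\ge m}\osc_k\nabla w\le C\theta^\alpha Q .
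\end{equation}

\step{3}{The notch persists}

Let $E=\operatorname{diag}(1,-1)$. By symmetry, $\av{\nabla u}_k$ is diagonal. Thus
$\av{\DD u}_k=a_kE$, and $c_k(t)=l_k(t)e_1$ with $l_k=1+O(V)$. By symmetry and
\eqref{symbol},
\[
\av{\Pi(1_{D(t)}E)}_k=p_k(t)E,\qquad p_k(t)=\av{\Pi_01_{D(t)}}_k,\qquad
\Pi_0=4\partial_1^2\partial_2^2\Delta^{-2}.
\]
We claim that, for $V$ small, $t\le T$ and $n\ge m$,
\begin{equation}\label{notch}
-\sgn(\kappa)\big(p_n(t)-p_m(t)\big)\ge cI_{m,n}-C .
\end{equation}

Consider first $t=0$, and use polar coordinates $(r,\phi)$. The symbol of $\Pi_0$ is
$\frac12(1-\cos4\phi)$, so its kernel away from the origin is
$-\cos(4\phi)/(\pi r^2)$. The function $\Pi_0\chi$ is bounded, and for $r\ge1$ it
differs from this kernel by $O(r^{-3})$. For $r<1$, the circle of radius $r$ meets $D_0$
in an arc $\Theta(r)<\phi<\pi-\Theta(r)$. Therefore
\[
p_k(0)=\frac1{2\pi}\int_{2^{-k}}^1\sin\big(4\Theta(r)\big)\frac{dr}r+O(1),\qquad k\ge0 .
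\]
By concavity,
$\omega(r)/4\le-\sgn(\kappa)\tan\Theta(r)\le1/10$. This gives \eqref{notch} at $t=0$.

For $t>0$ we compare increments. Let $\psi=4\chi(2\,\cdot)-\chi$ and
$\Phi=4\partial_1\partial_2^2\Delta^{-2}\psi$. Since $\int\psi=0$ and
$|\nabla^j\psi|\le C_j(1+|y|)^{-7/2-j}$, we have
$|\nabla^j\Phi|\le C(1+|y|)^{-2-j}$ for $j\le2$. By definition,
\[
(p_{k+1}-p_k)(t)=\int1_{D(t)}\big(x(t)+2^{-k}y\big)\,\partial_1\Phi(y)\,dy .
\]
Let $\varphi(t)=\varphi_0\circ X^{-1}$. Replacing $D(t)$ by $\{\varphi(t)>0\}$ costs
$O(2^{-k})$. The field $1_{\varphi(t)>0}\nabla^\perp\varphi(t)$ is bounded and divergence
free, so we may subtract $l_k^{-1}\nabla^\perp\varphi(t)\cdot\nabla\Phi$ from
$\partial_1\Phi$. In Lagrangian variables, with $Y_k$ as in \eqref{Y}, we get
\[
(p_{k+1}-p_k)(t)=-\frac{4^k}{l_k(t)}\int_{\varphi_0>0}
Y_k(y,t)\cdot\nabla\Phi\big(2^k(X(y,t)-x(t))\big)\,dy+O(2^{-k}).
\]
Since $|X(y,t)-x(t)-y|\le CV|y|$, the factor $\nabla\Phi$ differs from its value at
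$t=0$ by $O(V(1+2^k|y|)^{-3})$. By \eqref{Yt}, \eqref{osccu} and \eqref{eta},
\[
\|Y_k(0)\|_{0,k}\le\beta_k,\qquad\|Y_k(t)-Y_k(0)\|_{0,k}\le C(V\beta_k+\nu_k).
\]
As $\int(1+|y|)^{-6}\chi^{-1}<\infty$, the Cauchy--Schwarz inequality gives
\[
\big|(p_{k+1}-p_k)(t)-(p_{k+1}-p_k)(0)\big|\le C(V\beta_k+\nu_k+2^{-k}).
\]
We sum in $k$ and use \eqref{sumbeta}. For small $V$ this proves \eqref{notch}.

\step{4}{Growth of the strain across scales}

Fix $t\in\mathcal T$ and write $D=D(t)$. By \eqref{repr},
\begin{equation}\label{split}
\DD u=\DD w-\kappa a_k\Pi(1_DE)-\kappa\Pi\big(1_D(\DD u-a_kE)\big).
\end{equation}
Since $\widehat\Pi(e_2)E=0$, \eqref{even2} gives $\osc_k\Pi(1_DE)\le C\eta_k$, and in
particular $|p_{k+1}-p_k|\le C\eta_k$. By \eqref{even1}, the oscillation of the last
term of \eqref{split} is at most $C\delta\osc_k\DD u$. For small $\delta$ we deduce
\[
\osc_k\DD u\le C\osc_k\nabla w+C\delta\eta_k|a_k| .
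\]
Now apply $\av{\,\cdot\,}_{k+1}-\av{\,\cdot\,}_k$ to \eqref{split} and use
\eqref{consec}. This yields
\[
a_{k+1}=(1+b_k)a_k+O(\osc_k\nabla w),\qquad
b_k=-\kappa(p_{k+1}-p_k)+O(\delta^2\eta_k).
\]
Here $\eta_k\le C(\beta_k+\nu_k)\le C$ and $|b_k|\le C\delta\eta_k\le\frac12$. Let
$\mathcal P_n=\prod_{k=m}^{n-1}(1+b_k)$. By \eqref{notch} and \eqref{sumbeta}, for small
$\delta$,
\[
\log\mathcal P_n\ge-\kappa(p_n-p_m)-C\delta^2\sum_{k=m}^{n-1}\eta_k\ge c\delta I_{m,n}-C .
\]
In particular $\mathcal P_n\ge c$ for all $n\ge m$, and the recursion gives
\[
a_n\ge\mathcal P_n\Big(a_m-C\sum_{k\ge m}\osc_k\nabla w\Big).
\]
None of these constants depends on $\theta$. We fix $\theta$ small, and then require
$\delta$, $T$ and $V$ to be small. By \eqref{start}, the bracket is at least $cQ$.

Since $a_n\le2\|\nabla u(t)\|_\infty$, letting $n\to\infty$ and integrating over
$\mathcal T$ gives
\[
V\ge c\lambda T^{\varsigma/2}\exp(c\delta I_{m,\infty}).
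\]
Finally $I_{0,m}\le m/10$, so $\exp(-c\delta I_{0,m})\ge2^{-m}\ge cT^{1/2}$. As
$\varsigma<1$, this proves \eqref{lower}. \qed

\end{document}
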